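\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Y}{\Upsilon}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}{\tilde n}
\newcommand{\hm}{\hat m}
\newcommand{\hl}{\hat\lambda}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\rms}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\eip}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Minimax rates of Kernel Conjugate Gradient regression\\ over the whole range of source conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
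\maketitle

\begin{abstract}
We determine the convergence rates of early stopped kernel conjugate gradient regression for all source exponents $r>0$ and all effective dimension exponents $s\in(0,1]$. The error is measured in a scale of norms running from $L^2$ ($\theta=0$) to the Hilbert norm of the kernel ($\theta=1/2$). One stopping rule, which uses none of $r,s,\theta$, attains the rate $n^{-(r-\theta)/\max(1,2r+s)}$ in expectation, with no logarithmic factor, unlabeled data or embedding condition. If the target is bounded, a clipped iterate attains $n^{-r/(2r+s)}$ in $L^2$, also when $2r+s<1$. We prove that these rates are minimax. In particular, for $2r+s<1$ and $\theta>0$ no estimator reaches the usual rate $n^{-(r-\theta)/(2r+s)}$ from the labeled sample alone. An unlabeled sample of size of order $n^{1/(2r+s)}$ is necessary and sufficient for it.
\end{abstract}

\section{Introduction}

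\subsection{Setting}

We observe $n\ge2$ independent copies $(X_i,Y_i)$ of a pair $(X,Y)\in\mathcal X\times\R$ with unknown distribution $P$. The aim is to estimate $f^*(x)=\E[Y|X=x]$, an element of $L^2(\nu)$, where $\nu$ is the law of $X$. Let $k$ be a reproducing kernel on $\mathcal X$ with Hilbert space $\cH$. Put $K_n=\frac1n(k(X_i,X_j))_{i,j}$ and $\Y=(Y_1,\dots,Y_n)^\top$, and equip $\R^n$ with the scalar product $\ip{u,v}_n=\frac1n\sum_iu_iv_i$.

The $m$-th iterate of kernel conjugate gradient (CG) regression is
\[
f_m=\frac1n\sum_{i=1}^n\alpha_m^{(i)}k(X_i,\cdot),\qquad \alpha_m=q_m(K_n)\Y ,
\]
where $q_m$ minimizes $\norm{K_n^{1/2}(\Y-K_nq(K_n)\Y)}_n$ among the polynomials $q$ of degree less than $m$, and $q_0=0$. The algorithm ends at the first index $n_\Y\le n$ for which this minimum is zero. Up to that index $q_m$ is unique. The last iterate overfits, so one stops earlier. Since $q_m$ depends on $\Y$, the estimator is nonlinear.

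We ask which rates this method attains, and which rates any method can attain, under a source condition of order $r$ and an effective dimension condition of order $s$ (see Section~\ref{sec:frame}). The parameter $\theta$ indexes the norm of the error.

\subsection{Relation to existing work}

Our starting point is the work of \citet{BK16}, which builds on the deterministic theory of \citet{Nem86} and \citet{Han95}. They prove the rate $n^{-(r-\theta)/(2r+s)}$ with high probability for $r\ge1/2$. For $r<1/2$ they obtain the same rate if $Y$ is bounded, $r+s\ge1/2$, and $n^{(1+s)/(2r+s)}$ unlabeled points are available. Their stopping threshold depends on $r$, $s$ and the confidence level. They point out that this prevents bounds in expectation, and they leave adaptation in norms stronger than $L^2$ open.

The best later result for this algorithm that we know of is due to \citet{LC18}. For bounded $f^*$ they dispense with unlabeled data when $2r+s>1$. When $2r+s\le1$ their rate is $(\log n/n)^{r-\theta}$. Their threshold also depends on the regularity parameters and on the confidence level. The related partial least squares algorithm is studied by \citet{LZ18}, \citet{HR24} and \citet{HRS25}. From the last two papers we take the view of $q_m(0)$ as a time variable, and the exponential bound on the residual polynomial.

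The regime $2r+s<1$ is also difficult for linear methods. There the usual rate is mostly obtained under an additional embedding condition \citep{SHS09,PRB18,FS20,ZLL23}. Without such a condition, \citet{JCO19} reach it in $L^2$ with a clipped and randomized version of ridge regression, suitably tuned. We show that a clipped CG iterate reaches it adaptively. We also show that for $\theta>0$ it is false as a minimax rate. The classical lower bounds \citep{CD07,BM18} keep $\nu$ fixed, whereas ours exploits that $\nu$ is unknown. It is related in spirit to the lower bound of \citet{Sha15} for linear predictors.

Our stopping rule is a smoothed discrepancy principle \citep{BMa12,CW21} imposed at all scales at once. \citet{NM26} proposed such a multi-scale rule for linear spectral methods and proved that it is adaptive in $L^2$ for $r\ge1/2$. For linear methods, adaptation in several norms has been obtained by Lepskii's principle \citep{Muc18}.

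The logarithm in the rate of \citet{LC18} reflects the fact that a uniform comparison of the empirical and population covariances requires a regularization level of order $\log n/n$. For ridge regression, leave-one-out arguments avoid such a comparison \citep{MR22}, but they do not cover a data-dependent polynomial. Our main technical contribution, Proposition~\ref{prop:transfer}, is a comparison at level $1/n$ that holds for all CG polynomials at once.

\section{Mathematical framework}\label{sec:frame}

\subsection{Kernel and regularity conditions}

Throughout, $k$ is measurable, $k(x,x)\le\kappa$ for all $x$, and $\cH$ is separable. Let $K$ be the operator $g\mapsto\int k(\cdot,x)g(x)\,d\nu(x)$ on $L^2(\nu)$, and let $\cN(\lambda)=\tr K(K+\lambda)^{-1}$. For $r,\rho>0$, $s\in(0,1]$ and $D\ge1$ we consider the conditions
\begin{align*}
\textbf{SC}(r,\rho):&\quad f^*=K^ru\ \text{ for some $u$ with }\norm{u}_{2,\nu}\le\kappa^{-r}\rho;\\
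\textbf{ED}(s,D):&\quad \cN(\lambda)\le D^2(\lambda/\kappa)^{-s}\ \text{ for all }\lambda>0.
\end{align*}
The inequality in \textbf{ED} is automatic for $\lambda\ge\kappa$, and \textbf{ED}$(1,1)$ always holds. We call $\theta$ \emph{admissible} if $0\le\theta\le1/2\le r$ (inner case) or $0\le\theta<r<1/2$ (outer case). The risk of an estimator is
\[
\cR_\theta(\hat f)=\Big(\E\norm{K^{-\theta}(\hat f-f^*)}_{2,\nu}^2\Big)^{1/2}.
\]
Thus $\cR_0^2$ is the expected excess prediction error, and $\theta=1/2$ corresponds to the $\cH$-norm.

\subsection{Conditions on the noise}

With $\eps=Y-f^*(X)$, we assume for a known $M>0$ that
\[
\textbf{(Bernstein)}\qquad \E\big[|\eps|^p\,\big|\,X\big]\le\tfrac12\,p!\,M^p\quad\text{a.s., for all integers }p\ge2 .
\]
Two of the upper bounds also require $|f^*|\le M$. Both conditions hold if $|Y|\le M$.

\section{Convergence rates}

We use two stopping indices. The first limits the \emph{time} $t_m=q_m(0)$, which is nondecreasing in $m$. For $\lambda>0$ let
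\[
m(\lambda)=\max\{m\le n_\Y:\ t_m\le3/\lambda\}.
\]
For the second, put $\cN_n(\mu)=\tr K_n(K_n+\mu)^{-1}$ and
\[
\delta(\mu)=\frac{M}{\sqrt n}\Big(\sqrt{\cN_n(\mu)}+175\log^{3/2}n\Big).
\]
Let $\hm$ be the first $m\ge0$ such that
\begin{equation}\label{eq:test}
\norm{K_n^{1/2}(K_n+\mu)^{-1/2}(\Y-K_n\alpha_m)}_n\le13\,\delta(\mu)\qquad\text{for all }\mu>0 .
\end{equation}
Clearly $\hm\le n_\Y$. Finally, set $\lambda_0=C_0\kappa/n$ with $C_0=2\cdot10^6$. None of the numerical constants has been optimized.

\begin{theorem}\label{thm:main}
Let $\hat f=f_{\min(\hm,\,m(\lambda_0))}$. Under {\bf (Bernstein)}, {\bf SC}$(r,\rho)$ and {\bf ED}$(s,D)$, for every admissible $\theta$,
\[
\cR_\theta(\hat f)\le c(r,s,\theta)\,(\rho+M)\,\kappa^{-\theta}\times
\begin{cases}
(D^2/n)^{\frac{r-\theta}{2r+s}}&\text{if }2r+s>1,\\[2pt]
D\,n^{-(r-\theta)}&\text{if }2r+s\le1.
\end{cases}
\]
\end{theorem}

This estimator depends only on the data, $M$ and $\kappa$, and the target may be unbounded. For prediction, the slower rate in the second case disappears if we drop the time limit and clip. Write $[f]=\max(-M,\min(f,M))$.

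\begin{theorem}\label{thm:clip}
Assume {\bf (Bernstein)}, {\bf SC}$(r,\rho)$, {\bf ED}$(s,D)$ and $|f^*|\le M$. For all $r>0$ and $s\in(0,1]$,
\[
\cR_0([f_{\hm}])\le c(r,s)\,(\rho+M)\,(D^2/n)^{\frac r{2r+s}} .
\]
\end{theorem}

Suppose now that further independent points $X_{n+1},\dots,X_{\tn}$ with law $\nu$ are observed without labels. As in \citet{CY10} and \citet{BK16}, we run CG on all $\tn$ points with the response vector $\frac{\tn}n(Y_1,\dots,Y_n,0,\dots,0)$.

\begin{theorem}\label{thm:semi}
Under the assumptions of Theorem~\ref{thm:clip}, let $r<1/2$, $\tn\ge n$, and
\[
\ell=\max\big\{(D^2/n)^{\frac1{2r+s}},\ 1/\tn\big\}.
\]
Then for every admissible $\theta$,
\[
\cR_\theta\big(f_{m(C_0\kappa\ell)}\big)\le c(r,s,\theta)\,(\rho+M)\,\kappa^{-\theta}\,\ell^{\,r-\theta}.
\]
\end{theorem}

The last theorem shows that none of these rates can be improved. Part (a) is classical and is included for completeness.

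\begin{theorem}\label{thm:lower}
Let $\mathcal X$ be the unit ball of $\ell^2$ and $k(x,x')=\ip{x,x'}$. For $D\ge2$, let $\mathcal P$ be the set of distributions satisfying $|Y|\le M$, {\bf SC}$(r,\rho)$ and {\bf ED}$(s,D)$. Let $\theta$ be admissible, and let $\hat f$ be any estimator based on $n$ labeled and $\tn-n\ge0$ unlabeled points. There is a numerical constant $c>0$ such that:
\begin{itemize}
\item[(a)] $\sup_{\mathcal P}\cR_\theta(\hat f)\ge c\min(\rho,M)\,n^{-\frac{r-\theta}{2r+s}}$;
\item[(b)] if $r<1/2$, and if either $\theta>0$ or $\hat f$ takes its values in $\cH$, then
\[
\sup\nolimits_{\mathcal P}\cR_\theta(\hat f)\ge c\min(\rho,M)\,\tn^{-(r-\theta)}.
\]
\end{itemize}
\end{theorem}

\section{Discussion}

{\em Rate optimality.} Together, the four theorems give the order of the minimax risk over $\mathcal P$ for all $r$, $s$ and $\tn\ge n$:
\[
\inf_{\hat f}\sup_{\mathcal P}\cR_\theta(\hat f)\asymp
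\begin{cases}
n^{-\frac r{2r+s}}&\text{if }\theta=0,\\[2pt]
\max\big(n^{-\frac1{2r+s}},\,\tn^{-1}\big)^{r-\theta}&\text{if $\theta>0$ is admissible.}
\end{cases}
\]
Kernel CG attains it in every case. For $2r+s<1$ and $\tn=n$, the exponent is discontinuous at $\theta=0$. Theorem~\ref{thm:lower}(b) also shows that Theorem~\ref{thm:clip} fails without clipping, whatever the stopping rule.

{\em Unlabeled data.} They improve the minimax rate only if $2r+s<1$ and $\theta>0$. The full improvement then occurs exactly when $\tn\gtrsim n^{1/(2r+s)}$. The restriction $r+s\ge1/2$ of \citet{BK16} is not needed.

{\em Adaptivity.} Theorem~\ref{thm:main} provides one data-driven iterate that is rate optimal in all the stronger norms simultaneously. We do not know whether plain hold-out validation has this property. The test \eqref{eq:test} can be evaluated from an eigendecomposition of $K_n$, which costs more than the CG iterations. The index $m(\lambda)$ is cheap to compute, but the choice of $\lambda$ in Theorem~\ref{thm:semi} is not adaptive.

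{\em Limitations.} Our bounds concern second moments, and we do not claim the exponential deviation bounds of the earlier papers. The numerical constants in the stopping rules are too large for practical use.

\section{Proofs}

Replacing $k$ by $k/\kappa$ does not change the iterates, so we assume $\kappa=1$. The letter $C$ denotes numerical constants, and $c$ denotes constants depending only on $r,s,\theta$. Their values may change from line to line.

\subsection{Setup and control of the noise}

We have $\tn=n$ except where Theorem~\ref{thm:semi} is concerned. For the analysis, the unlabeled points are given unobserved labels, so that $(X_i,Y_i)_{i\le\tn}$ are i.i.d. The symbol $\norm\cdot$ denotes the norm of $\cH$ or the operator norm. For a random vector or scalar $u$ we write $\rms u=(\E\norm u^2)^{1/2}$.

Let $T:\cH\to L^2(\nu)$ be the inclusion and $S=T^*T$, so that $K=TT^*$. For $g\in\cH$, $\lambda>0$ and $\theta\in[0,1/2]$,
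\begin{equation}\label{eq:interp}
\norm{K^{-\theta}Tg}_{2,\nu}\le\norm{S^{1/2-\theta}g}\le\lambda^{-\theta}\norm{(S+\lambda)^{1/2}g}.
\end{equation}
Let $T_ng=(g(X_i))_{i\le n}$ and $k_i=k(X_i,\cdot)$. Then $T_n^*v=\frac1n\sum_{i\le n}v_ik_i$ and $K_n=T_nT_n^*$. Put
\[
A=\frac1{\tn}\sum_{i\le\tn}k_i\otimes k_i,\qquad b=T_n^*\Y,\qquad p_m(\xi)=1-\xi q_m(\xi).
\]
Then $f_m=q_m(A)b$, and the discrepancy is $\Delta_m=b-Af_m=p_m(A)b$. The polynomial $p_m$ minimizes $\norm{p(A)b}$ among those of degree at most $m$ with $p(0)=1$. We use the empirical norms
\[
|g|_\mu=\norm{(A+\mu)^{-1/2}g}.
\]
When $\tn=n$, the left side of \eqref{eq:test} is $|\Delta_m|_\mu$, and $|T_n^*v|_\mu\le\norm v_n$. The function $\delta(\mu)$ is nonincreasing and $\sqrt\mu\,\delta(\mu)$ is nondecreasing. By concavity of $A\mapsto\tr A(A+\mu)^{-1}$, we have $\E\,\cN_n(\mu)\le\cN(\mu)$.

We approximate the target by deterministic elements $f^\lambda\in\cH$. If $r\ge1/2$, we take $f^\lambda=S^{r-1/2}w$ with $\norm w\le\rho$ and $Tf^\lambda=f^*$; this does not depend on $\lambda$. If $r<1/2$, we take $f^\lambda=S^{-1}\mathbf 1_{[\lambda,\infty)}(S)T^*f^*$, so that $Tf^\lambda=\mathbf 1_{[\lambda,\infty)}(K)f^*$. In this case, for admissible $\theta$,
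\begin{equation}\label{eq:approx}
\norm{K^{-\theta}(f^*-Tf^\lambda)}_{2,\nu}\le\rho\lambda^{r-\theta},\quad
\norm{T^*(f^*-Tf^\lambda)}\le\rho\lambda^{r+1/2},\quad
\norm{f^\lambda}\le\rho\lambda^{r-1/2}.
\end{equation}

\begin{lemma}\label{le:noise}
Let $\tn=n$ and $\eps=(\eps_i)_{i\le n}$. Conditionally on the design, the event
\[
\mathcal E=\{|T_n^*\eps|_\mu\le\delta(\mu)\text{ for all }\mu>0\}
\]
has probability at least $1-2n^{-8}$.
\end{lemma}

\begin{proof}
We condition on the design. The noise condition gives $\E\eps_i^2\le M^2$, $\E\eps_i^4\le12M^4$ and $\E e^{|\eps_i|/(2M)}\le2$. Let $H=20M\log n$ and $\eps_i'=\eps_i\mathbf 1_{\{|\eps_i|\le H\}}$. Then $\eps'=\eps$ with probability at least $1-2n^{-9}$. For the Euclidean norm $|\cdot|_2$, the Cauchy--Schwarz inequality gives $\E|\eps-\eps'|_2^2\le5M^2n^{-4}\le M^2$.

A convex $1$-Lipschitz function of independent variables in $[-H,H]$ exceeds its mean by more than $t$ with probability at most $e^{-t^2/(8H^2)}$ \citep[Theorem~6.10]{BLM13}. Apply this to $|B\eps'|_2$, where $B=(K_n(K_n+\mu)^{-1})^{1/2}$. With probability at least $1-n^{-9}$,
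\[
|B\eps'|_2\le M\big(\sqrt{\cN_n(\mu)}+1+170\log^{3/2}n\big).
\]
Take a union bound over the at most $n$ values $\mu_j\ge0$ with $\cN_n(\mu_j)=j$, $1\le j\le\operatorname{rank}K_n$, where $\mu=0$ is understood as a limit. The quantity $|T_n^*\eps|_\mu=n^{-1/2}|B\eps|_2$ is nonincreasing in $\mu$. For a general $\mu$ we therefore use $j=\lceil\cN_n(\mu)\rceil$, together with $2\le5\log^{3/2}n$.
\end{proof}

\subsection{Tools from the theory of orthogonal polynomials}

Let $\sigma$ be the spectral measure of $b$ with respect to $A$, so that $\norm{\phi(A)b}^2=\int\phi^2d\sigma$. We use the following facts from \citet[Section~2.4, Corollaries~2.6 and~2.7]{Han95}; see also \citet[Section~5.2]{BK16}. For $1\le m\le n_\Y$, the polynomial $p_m$ has $m$ simple roots in $(0,1]$. For $0\le m<n_\Y$, let $\pi_m$ be the orthogonal polynomial of degree $m$ for the measure $\xi^2d\sigma(\xi)$, normalized by $\pi_m(0)=1$. Its roots are real and not smaller than the smallest root of $p_m$, and
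\begin{equation}\label{eq:CD}
0\le t_{m+1}-t_m\le\norm{\Delta_m}^2\Big/\int\xi\,\pi_m(\xi)^2\,d\sigma(\xi).
\end{equation}
The time $t_m=|p_m'(0)|$ is the sum of the reciprocal roots of $p_m$. The product formula for $p_m$ thus shows that, for $m\le m(\lambda)$,
\begin{align}
&0\le p_m\le1\quad\text{and}\quad0\le q_m\le3/\lambda&&\text{on }[0,\lambda/3],\label{eq:real}\\
&|p_m(z)|\le e^{3|z|/\lambda}\quad\text{and}\quad|q_m(z)|\le(3/\lambda)\,e^{3|z|/\lambda}&&\text{on }\mathbb C.\label{eq:type}
\end{align}
For $f\in\cH$ put $B_\lambda(f)=2\sqrt\lambda\,\norm{e^{-A/(4\lambda)}f}$. The next lemma adapts the argument of \citet{Nem86}.

\begin{lemma}[Residual]\label{le:res}
For all $\lambda>0$ and $f\in\cH$,
\[
\norm{\Delta_{m(\lambda)}}\le3\sqrt\lambda\,\big(|b-Af|_\lambda+B_\lambda(f)\big).
\]
\end{lemma}

\begin{proof}
For $m\ge1$, let $\xi_1$ be the smallest root of $p_m$ and $\tilde p=p_m/(1-\xi/\xi_1)$. Since $\tilde p(0)=1$, the minimality of $p_m$ gives $\int p_m(p_m-\tilde p)\,d\sigma=0$. The product $p_m\tilde p$ is nonpositive on $[\xi_1,\infty)$. On $[0,\xi_1)$ it is at most $p_m(\xi)\le e^{-t_m\xi}$. Hence
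\begin{equation}\label{eq:nem}
\norm{\Delta_m}^2\le\int e^{-t_m\xi}\,d\sigma(\xi),
\end{equation}
and this also holds for $m=0$.

Let $m=m(\lambda)$ and $R=\norm{e^{-A/(2\lambda)}b}$, and suppose that $\norm{\Delta_m}>3R$. Then $m<n_\Y$, and $t_m<1/\lambda$ by \eqref{eq:nem}. So all roots of $p_m$ and $\pi_m$ exceed $\lambda$, and $0\le\pi_m\le1$ on $[0,\lambda]$. By minimality,
\[
\norm{\Delta_m}^2\le\int\pi_m^2\,d\sigma\le eR^2+\frac1\lambda\int\xi\pi_m^2\,d\sigma .
\]
As $eR^2\le\norm{\Delta_m}^2/2$, inequality \eqref{eq:CD} yields $t_{m+1}\le t_m+2/\lambda<3/\lambda$. This contradicts the definition of $m(\lambda)$, so $\norm{\Delta_m}\le3R$.

To bound $R$, write $b=(b-Af)+Af$ and use $(\xi+\lambda)e^{-\xi/\lambda}\le\lambda$ and $\xi e^{-\xi/(4\lambda)}\le2\lambda$.
\end{proof}

\begin{lemma}[Empirical error]\label{le:err}
For all $\lambda>0$, $m\le m(\lambda)$ and $f\in\cH$,
\[
\norm{(A+\lambda)^{1/2}(f_m-f)}\le8|b-Af|_\lambda+4|\Delta_m|_\lambda+B_\lambda(f).
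\]
\end{lemma}

\begin{proof}
With $\zeta=b-Af$ and $g=f_m-f$, we have
\begin{equation}\label{eq:g}
g=q_m(A)\zeta-p_m(A)f,\qquad Ag=\zeta-\Delta_m .
\end{equation}
Let $F=\mathbf 1_{[0,\lambda/3]}(A)$. The first identity and \eqref{eq:real} give $\norm{F(A+\lambda)^{1/2}g}\le4|\zeta|_\lambda+B_\lambda(f)$. Since $\xi+\lambda\le4\xi$ for $\xi>\lambda/3$, we also have $\norm{(I-F)(A+\lambda)^{1/2}g}\le4|Ag|_\lambda$. The second identity completes the proof.
\end{proof}

\subsection{From the empirical norm to the population norm}

At frequency $\mu$, a CG polynomial of time $3/\lambda$ can amplify a vector by a factor $e^{C\mu/\lambda}$. We show that the directions in which $A+\mu$ underestimates $S+\mu$ carry only a weight $e^{-\tn\mu/C}$. The second effect prevails as soon as $\tn\lambda$ is a large constant.

We work in the space of square integrable functions of the sample with values in the complexification of $\cH$. Its scalar product is $\eip{u,v}=\E\ip{u,v}$, and random operators act on it pointwise. Let $E_i$ denote integration over $(X_i,Y_i)$, and let $Q_i=I-E_i$. These are commuting orthogonal projections, and they commute with deterministic operators such as $S$. The operator $\mathsf N=\sum_{i\le\tn}Q_i$ has eigenvalues in $\{0,\dots,\tn\}$. We write $u_d$ for the component of $u$ with eigenvalue $d$, and call $d$ its \emph{degree}. This is the Hoeffding decomposition \citep{ES81}. A sum of functions of single observations has degree at most one.

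Put $G_i=k_i\otimes k_i-S$. Then $\norm{G_i}\le1$, $E_iG_iE_i=0$, and $G_i$ commutes with $E_j$ for $j\ne i$. Therefore
\[
A-S=U+U^*+V,\qquad U=\frac1{\tn}\sum_iQ_iG_iE_i,\qquad V=\frac1{\tn}\sum_iQ_iG_iQ_i ,
\]
where $U$ raises the degree by one and $V$ preserves it. Since $Q_iSE_i=0$,
\[
|\eip{Q_iG_iE_iu,v}|\le\E\big[|(E_iu)(X_i)|\,|(Q_iv)(X_i)|\big]\le\rms{S^{1/2}u}\;\rms{Q_iv},
\]
because $E_iu$ is independent of $X_i$. Summing over $i$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:UV}
|\eip{Uu,v}|\le\tn^{-1/2}\rms{S^{1/2}u}\;\rms{\mathsf N^{1/2}v},\qquad
|\eip{Vu,v}|\le\tn^{-1}\rms{\mathsf N^{1/2}u}\;\rms{\mathsf N^{1/2}v}.
\end{equation}
Define
\[
W_\mu=(S+\mu)^{-1/2}(S-A)(S+\mu)^{-1/2},\qquad\Pi_\mu=\mathbf 1_{(1/2,\infty)}(W_\mu),\qquad L=\tn\mu .
\]
If $y$ has degree at most $d$, then $W_\mu y$ has degree at most $d+1$. By \eqref{eq:UV},
\begin{equation}\label{eq:W}
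\rms{W_\mu y}\le\Big(2\sqrt{\tfrac{d+1}L}+\tfrac{d+1}L\Big)\rms y\le\tfrac14\rms y\qquad\text{if }d+1\le L/100 .
\end{equation}

A first consequence is a standard operator Bernstein bound \citep[cf.][]{Min17}. Let $J=\lfloor L/100\rfloor\ge1$. Apply \eqref{eq:W} repeatedly to the vectors $W_\mu\phi_l$, where $(\phi_l)$ is an orthonormal basis of $\cH$. This gives $\E\norm{W_\mu^J}_{HS}^2\le16^{1-J}\E\norm{W_\mu}_{HS}^2\le16^{1-J}/(\tn\mu^2)$. By Markov's inequality,
\begin{equation}\label{eq:cov}
\mathbb P\big(S+\mu\le2(A+\mu)\big)\ge\mathbb P(\norm{W_\mu}\le1/2)\ge1-4^{2-J}/(\tn\mu^2).
\end{equation}
This is useless when $L$ is bounded, which is the case treated next. The proof uses the weighted resolvent method of \citet{CT73}, with the degree in the role of the distance. Let $\Gamma_\mu=\{-\mu+\tau e^{\pm i\pi/4}:\tau\ge0\}$.

\begin{lemma}\label{le:CT}
Let $L=\tn\mu\ge200$ and $z\in\Gamma_\mu$, and let $\zeta$ have degree at most one. Put
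\[
\eta=\rms{(S+\mu)^{-1/2}\zeta},\qquad y=(S+\mu)^{1/2}(A-z)^{-1}\zeta .
\]
Then $\rms y\le C\eta$ and $\rms{\Pi_\mu y}\le C\exp(-10^{-5}L)\,\eta$. Moreover $\rms{\,|\zeta|_\mu}\le C\eta$.
\end{lemma}

\begin{proof}
Let $u=(A-z)^{-1}\zeta$ and $\tau=|z+\mu|$. Then $|z|\le\mu+\tau$, and $|\xi-z|\ge(\mu+\tau)/3$ for all $\xi\ge0$. With $\gamma=1/200$, define the weights
\[
\omega_d=(1+d/L)^{\gamma L},\qquad\vartheta_d=(1+d/L)^{-1/2}.
\]
A sequence $w$ acts by $wu=\sum_dw_du_d$. We have
\begin{equation}\label{eq:weights}
1\le\omega_{d+1}/\omega_d\le e^{\gamma\vartheta_d^2},\qquad\vartheta_d\sqrt{(d+1)/\tn}\le\sqrt\mu .
\end{equation}
Set $\alpha=\sqrt{\mu+\tau}\,\rms{\omega u}$ and $\beta=\rms{S^{1/2}\vartheta\omega u}$. Both are finite.

Let $w$ be either $\omega$ or $\vartheta\omega$, and put $v=wu$. Taking the scalar product of $(A-z)u=\zeta$ with $w^2u$ gives
\begin{equation}\label{eq:tested}
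\eip{(S+V-z)v,v}+\sum_d\Big(\frac{w_{d+1}}{w_d}\eip{Uv_d,v_{d+1}}+\frac{w_d}{w_{d+1}}\eip{v_{d+1},Uv_d}\Big)=\eip{\zeta,w^2u}.
\end{equation}
Only the degrees $0$ and $1$ contribute to the right side, so its modulus is at most $C\eta(\alpha+\beta)$. By \eqref{eq:UV},
\[
|\eip{Uv_d,v_{d+1}}|\le\sqrt{(d+1)/\tn}\;\rms{S^{1/2}v_d}\;\rms{v_{d+1}}.
\]

First take $w=\omega$. The left side of \eqref{eq:tested} differs from $\eip{(A-z)v,v}$ by at most
\[
3\gamma\sum_d\vartheta_d^2\,|\eip{Uv_d,v_{d+1}}|\le3\gamma\alpha\beta ,
\]
by \eqref{eq:weights}. Since $A\ge0$, we have $|\eip{(A-z)v,v}|\ge\alpha^2/3$. Thus
\[
\alpha^2\le9\gamma\alpha\beta+C\eta(\alpha+\beta).
\]

Next take $w=\vartheta\omega$. Now $\eip{Sv,v}=\beta^2$, and both ratios in \eqref{eq:tested} are at most $2$. By \eqref{eq:UV} and \eqref{eq:weights}, the terms containing $V$ and $z$ are each at most $\alpha^2$ in modulus, and the sum over $d$ is at most $4\alpha\beta$. So $\beta^2\le2\alpha^2+4\alpha\beta+C\eta(\alpha+\beta)$, which implies
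\[
\beta^2\le20\alpha^2+C\eta(\alpha+\beta).
\]

Together these bounds give $\alpha^2+\beta^2\le95\gamma(\alpha^2+\beta^2)+C\eta(\alpha+\beta)$. Hence $\alpha+\beta\le C\eta$, and so $\rms{\vartheta\omega y}\le C\eta$. Since $\vartheta_d\omega_d\ge(1+d/L)^{L/400}\ge1$, the first claim follows.

Let $J=\lfloor L/200\rfloor$ and $y'=\sum_{d\le J}y_d$. Then
\[
\rms{y-y'}\le C\,(1.005)^{-L/400}\eta\le C\exp(-10^{-5}L)\,\eta .
\]
Pointwise, $\norm{\Pi_\mu y'}\le2^J\norm{W_\mu^Jy'}$. Applying \eqref{eq:W} $J$ times gives $\rms{\Pi_\mu y'}\le2^{-J}\rms{y'}$, and the second claim follows. Finally, for $z=-\mu$ we have $\E|\zeta|_\mu^2=\eip{(S+\mu)^{-1/2}\zeta,y}\le C\eta^2$.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $\tn\lambda\ge C_0$ and $\mu_j=2^j\lambda$, and fix a deterministic $f\in\cH$. Put $\zeta=b-Af$. There is a random variable $Z\ge0$ with
\[
\rms Z\le C\big(\rms{(S+\lambda)^{-1/2}\zeta}+\sqrt\lambda\,\norm f\big)
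\]
such that, for all $m\le m(\lambda)$, the difference $g=f_m-f$ satisfies
\[
\norm{(S+\lambda)^{1/2}g}\le C\Big(\norm{(A+\lambda)^{1/2}g}+\sum_{j\ge1}|Ag|_{\mu_j}\Big)+Z .
\]
\end{proposition}

\begin{proof}
For $j\ge0$ define the entire functions
\[
\chi_j(z)=e^{-6z/\lambda}\sum_{l=2^j-1}^{2^{j+1}-2}\frac{(6z/\lambda)^l}{l!}.
\]
On $[0,\infty)$ they are Poisson probabilities and sum to one. For $j\ge1$, Markov's inequality gives
\[
\chi_j(\xi)\le\min(1,12\xi/\mu_j)\le13\,\xi/(\xi+\mu_j).
\]
Put $g_j=\chi_j(A)g$, so that $g=\sum_jg_j$. The operator $I-W_\mu=(S+\mu)^{-1/2}(A+\mu)(S+\mu)^{-1/2}$ is nonnegative, and it is at least $1/2$ on the range of $I-\Pi_\mu$. Hence
\[
\norm{(S+\lambda)^{1/2}g}\le\sum_j\norm{(S+\mu_j)^{1/2}g_j}
\le\sqrt2\sum_j\norm{(A+\mu_j)^{1/2}g_j}+\sum_j\norm{\Pi_{\mu_j}(S+\mu_j)^{1/2}g_j}.
\]
In the first sum on the right, the term $j=0$ is at most $\norm{(A+\lambda)^{1/2}g}$. The term $j\ge1$ is at most $13|Ag|_{\mu_j}$.

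It remains to bound the second sum. By \eqref{eq:g}, $g=h_1(A)\zeta_1+h_2(A)\zeta_2$, where
\[
h_1=q_m,\quad\zeta_1=\zeta,\qquad h_2=-p_m/\lambda,\quad\zeta_2=\lambda f .
\]
Both vectors have degree at most one. By \eqref{eq:type}, $|h_i(z)|\le(3/\lambda)e^{3|z|/\lambda}$. Let $z=-\mu_j+\tau e^{i\varphi}$ with $|\varphi|\le\pi/4$. We have
\[
|\chi_j(z)|\le e^{-6\operatorname{Re}z/\lambda}\,6^{2^{j+1}}e^{|z|/\lambda},\qquad
\operatorname{Re}z\ge-\mu_j+\tau/\sqrt2,\qquad|z|\le\mu_j+\tau .
\]
Since $10+2\log6<14$ and $3\sqrt2-4>1/5$, it follows that
\[
|\chi_j(z)h_i(z)|\le\frac3\lambda\exp\Big(14\cdot2^j-\frac\tau{5\lambda}\Big).
\]
This decay justifies Cauchy's formula for $(\chi_jh_i)(A)$ along $\Gamma_{\mu_j}$. The second sum is therefore at most
\[
Z=\sum_{i=1,2}\,\sum_{j\ge0}\frac1\lambda\int_{\Gamma_{\mu_j}}\exp\Big(14\cdot2^j-\frac{|z+\mu_j|}{5\lambda}\Big)
\norm{\Pi_{\mu_j}(S+\mu_j)^{1/2}(A-z)^{-1}\zeta_i}\,|dz| ,
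\]
which does not involve the CG polynomials. By Minkowski's inequality and Lemma~\ref{le:CT},
\[
\rms Z\le C\sum_{j\ge0}\exp\big((14-10^{-5}C_0)2^j\big)\sum_{i=1,2}\rms{(S+\lambda)^{-1/2}\zeta_i}.
\]
The series converges because $10^{-5}C_0=20$, and $\norm{(S+\lambda)^{-1/2}\zeta_2}\le\sqrt\lambda\norm f$.
\end{proof}

\subsection{Analysis of the discrepancy rule}

In this subsection $\tn=n$. Let $y^*=(f^*(X_i))_{i\le n}$, and define the empirical bias
\[
a(\lambda)=\norm{y^*-T_nf^\lambda}_n+B_\lambda(f^\lambda).
\]
Since $b-Af^\lambda=T_n^*\eps+T_n^*(y^*-T_nf^\lambda)$, on the event $\mathcal E$ we have
\begin{equation}\label{eq:ad}
|b-Af^\lambda|_\lambda+B_\lambda(f^\lambda)\le\delta(\lambda)+a(\lambda)\qquad\text{for all }\lambda>0 .
\end{equation}

\begin{lemma}\label{le:stop}
On $\mathcal E$, if $a(\lambda)\le\delta(\lambda)$, then $\hm\le m(\lambda)$.
\end{lemma}

\begin{proof}
We check \eqref{eq:test} at $m=m(\lambda)$. Lemma~\ref{le:res} and \eqref{eq:ad} give $\norm{\Delta_m}\le6\sqrt\lambda\,\delta(\lambda)$. For $\mu\ge\lambda$ it follows that $|\Delta_m|_\mu\le6\sqrt{\lambda/\mu}\,\delta(\lambda)\le6\delta(\mu)$.

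Let now $\mu<\lambda$ and $F=\mathbf 1_{[0,\lambda/3]}(A)$. By \eqref{eq:real},
\[
|F\Delta_m|_\mu\le|Fb|_\mu\le\delta(\mu)+\norm{y^*-T_nf^\lambda}_n+\norm{FA^{1/2}f^\lambda}\le\delta(\mu)+a(\lambda)\le2\delta(\mu).
\]
Also $|(I-F)\Delta_m|_\mu\le\sqrt{3/\lambda}\,\norm{\Delta_m}\le6\sqrt3\,\delta(\mu)$. Finally, $2+6\sqrt3<13$.
\end{proof}

Let $\lambda_*$ be the smallest number of the form $2^j\lambda_0$, $j\in\mathbb Z$, that is at least $C_0(D^2/n)^{1/(2r+s)}$. Let $\Lambda=\{2^{-j}\lambda_*:j\ge0\}$. If $2r+s\ge1$, then $\lambda_0\in\Lambda$. Put
\[
\Xi_\theta=\delta(\lambda_*)+\sup_{\mu\in\Lambda}\,(\lambda_*/\mu)^\theta a(\mu).
\]

\begin{lemma}\label{le:Xi}
For every admissible $\theta$, $\rms{\Xi_\theta}\le c\,(\rho+M)\lambda_*^r$.
\end{lemma}

\begin{proof}
We have $\E\,\delta(\lambda_*)^2\le CM^2(D^2\lambda_*^{-s}+\log^3n)/n\le cM^2\lambda_*^{2r}$. If $r<1/2$, then $\rms{a(\mu)}\le3\rho\mu^r$ by \eqref{eq:approx}. We bound the supremum by the sum, which is geometric because $\theta<r$.

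Let $r\ge1/2$, $\lambda=\lambda_*$ and $f=S^{r-1/2}w$. Then $a(\mu)=B_\mu(f)$ almost surely, and the supremum is attained at $\mu=\lambda$. With $\Phi=e^{-A/(4\lambda)}$, it suffices to show that $\rms{\Phi f}\le c\rho\lambda^{r-1/2}$.

Put $f'=\mathbf 1_{[\lambda,\infty)}(S)f$. Then $\norm{f-f'}\le\rho\lambda^{r-1/2}$. If $\lambda>1$, then $f'=0$, so assume $\lambda\le1$. With $l=\lceil r\rceil$, telescoping gives
\[
\Phi f'=\Phi A^lS^{-l}f'+\sum_{j=0}^{l-1}\Phi A^j(S-A)S^{-1-j}f' .
\]
We have $\norm{\Phi A^j}\le c\lambda^j$ for $j\le l$, and $\rms{(S-A)h}\le n^{-1/2}\norm{S^{1/2}h}$ for deterministic $h$. Therefore
\[
\rms{\Phi f'}\le c\rho\lambda^{r-1/2}+cn^{-1/2}\norm{S^{-1/2}f'}\le c\rho\big(\lambda^{r-1/2}+n^{-1/2}(\lambda^{r-1}+1)\big).
\]
To conclude, note that $1/n\le\lambda^{2r+s}\le\min(\lambda,\lambda^{2r-1})$.
\end{proof}

Lemma~\ref{le:Xi} with some $\theta>0$ shows that almost surely $a(\mu)\to0$ along $\Lambda$, whereas $\delta$ is bounded away from zero. So there is a largest $\tilde\lambda\in\Lambda$ with $a(\tilde\lambda)\le\delta(\tilde\lambda)$.

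\begin{lemma}\label{le:oracle}
Let either (i) $m=\hm$ and $\hl=\tilde\lambda$, or (ii) $2r+s>1$, $m=\min(\hm,m(\lambda_0))$ and $\hl=\max(\tilde\lambda,\lambda_0)$. On $\mathcal E$, for every admissible $\theta$,
\[
\norm{(A+\hl)^{1/2}(f_m-f^{\hl})}+a(\hl)+\delta(\hl)\le C\,(\hl/\lambda_*)^\theta\,\Xi_\theta .
\]
\end{lemma}

\begin{proof}
If $\hl=\tilde\lambda$, Lemma~\ref{le:stop} shows in both cases that $m=\hm\le m(\hl)$, so $|\Delta_m|_{\hl}\le13\delta(\hl)$. Otherwise $\hl=\lambda_0$ and $m\le m(\hl)$. Then either $m=\hm$, and the same bound holds, or $m=m(\hl)$. In the latter case Lemma~\ref{le:res} and \eqref{eq:ad} give $|\Delta_m|_{\hl}\le3(\delta(\hl)+a(\hl))$. By Lemma~\ref{le:err} and \eqref{eq:ad}, the left side of the claim is always at most $C(\delta(\hl)+a(\hl))$.

If $\hl=\lambda_*$, we are done. If not, $2\hl$ belongs to $\Lambda$ and exceeds $\tilde\lambda$. Then $\delta(\hl)\le\sqrt2\,\delta(2\hl)<\sqrt2\,a(2\hl)$, and the claim follows from the definition of $\Xi_\theta$.
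\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:semi}}

We begin with a bound in the outer case that serves both theorems.

\begin{lemma}\label{le:outer}
Let $r<1/2$ and $\tn\lambda\ge C_0$. Assume that $\tn=n$ or $|f^*|\le M$. Put $\mu_j=2^j\lambda$,
\[
\mathcal B=\rho\lambda^r+MD\lambda^{-s/2}n^{-1/2},\qquad\Sigma_m=\sum_{j\ge0}|\Delta_m|_{\mu_j}.
\]
Then $\rms{\Sigma_{m(\lambda)}}\le C\mathcal B$. For every data-dependent $m\le m(\lambda)$ and every admissible $\theta$,
\[
\cR_\theta(f_m)\le c\,\lambda^{-\theta}\big(\mathcal B+\rms{\Sigma_m}\big).
\]
\end{lemma}

\begin{proof}
Let $f=f^\lambda$ and $\zeta=b-Af=\zeta'+\zeta''$, where
\[
\zeta'=\frac1{\tn}\sum_{i\le\tn}(Y_i-f(X_i))k_i,\qquad\zeta''=\frac1n\sum_{i\le n}Y_ik_i-\frac1{\tn}\sum_{i\le\tn}Y_ik_i .
\]
Note that $\norm{(S+\mu)^{-1/2}k_i}^2$ has mean $\cN(\mu)$ and is at most $1/\mu$. The mean of $\zeta'$ is $T^*(f^*-Tf)$. So \eqref{eq:approx} gives
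\[
\rms{(S+\mu)^{-1/2}\zeta'}^2\le\frac{\rho^2\lambda^{2r+1}}\mu+\frac1{\tn}\Big(M^2\cN(\mu)+\frac{\rho^2\lambda^{2r}}\mu\Big).
\]
The vector $\zeta''$ vanishes if $\tn=n$. Otherwise it is centered and $\E[Y^2|X]\le2M^2$, so that
\[
\rms{(S+\mu)^{-1/2}\zeta''}^2\le2M^2\cN(\mu)\,(1/n-1/\tn).
\]
Using $1/\tn\le\lambda$, $s\le1$ and the last claim of Lemma~\ref{le:CT}, we obtain
\begin{equation}\label{eq:zeta}
\rms{(S+\mu_j)^{-1/2}\zeta}+\rms{\,|\zeta|_{\mu_j}}\le C\,2^{-js/2}\mathcal B .
\end{equation}
Moreover $B_\lambda(f)\le2\sqrt\lambda\norm f\le2\mathcal B$. Since $\Sigma_m\le C\norm{\Delta_m}/\sqrt\lambda$, the first claim follows from Lemma~\ref{le:res}.

Proposition~\ref{prop:transfer}, Lemma~\ref{le:err} and \eqref{eq:g} give
\[
\norm{(S+\lambda)^{1/2}(f_m-f)}\le C\Big(\sum_{j\ge0}|\zeta|_{\mu_j}+\Sigma_m+\mathcal B\Big)+Z,\qquad\rms Z\le C\mathcal B .
\]
The second claim follows from \eqref{eq:zeta}, \eqref{eq:interp} and \eqref{eq:approx}.
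\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:semi}.}
Apply Lemma~\ref{le:outer} with $\lambda=C_0\ell$ and $m=m(\lambda)$. For this choice $\mathcal B\le(\rho+M)\lambda^r$. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:main}.}
Let $m=\min(\hm,m(\lambda_0))$.

\smallskip
{\em The case $2r+s\le1$.} Here $r<1/2$. We apply Lemma~\ref{le:outer} with $\lambda=\lambda_0$, for which $\mathcal B\le c(\rho+MD)n^{-r}$. Since $\Sigma_m\le\Sigma_{m(\lambda_0)}+\Sigma_{\hm}$, only $\Sigma_{\hm}$ remains to be bounded.

For the at most $C\log n$ indices with $\mu_j\le1$, we use $|\Delta_{\hm}|_{\mu_j}\le13\delta(\mu_j)$. For the other indices we use $|\Delta_{\hm}|_{\mu_j}\le\sqrt{2/\mu_j}\,|\Delta_{\hm}|_1\le13\sqrt{2/\mu_j}\,\delta(1)$. As $\E\,\cN_n(\mu_j)\le D^2\mu_j^{-s}$ and $\cN_n(1)\le1$, this yields
\[
\rms{\Sigma_{\hm}}\le c\,\mathcal B+CMn^{-1/2}\log^{5/2}n\le c(\rho+MD)n^{-r},
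\]
which proves the claim.

\smallskip
{\em The case $2r+s>1$.} Let $\bar\mu=C_1(\log n)/n$ and $\mathcal G=\{S+\bar\mu\le4(A+\bar\mu)\}$. The operator $A$ dominates half the empirical covariance of any $n-1$ of the observations. Apply \eqref{eq:cov} to these $n-1$ observations. For a large enough numerical constant $C_1$, we get $\mathbb P(\mathcal G^c\,|\,X_i,Y_i)\le n^{-8}$ for every $i$.

We work first on $\mathcal E\cap\mathcal G$. Take $\hl$ as in Lemma~\ref{le:oracle}(ii), and put $g=f_m-f^{\hl}$. If $\theta=1/2$, that lemma gives $\norm g\le C\lambda_*^{-1/2}\Xi_{\theta'}$ with $\theta'=1/2$.

If $\theta<1/2$, let $\theta'=(\theta+\min(r,1/2))/2$, which is admissible and larger than $\theta$. On $\mathcal G$ we have $S+\hl\le4(1+\bar\mu/\hl)(A+\hl)$. By \eqref{eq:interp} and Lemma~\ref{le:oracle},
\[
\norm{S^{1/2-\theta}g}\le C\Big[(1+\bar\mu/\hl)^{1/2}(\hl/\lambda_*)^{\theta'-\theta}\Big]\lambda_*^{-\theta}\,\Xi_{\theta'} .
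\]
If $\hl\ge\bar\mu$, the bracket is at most $\sqrt2$. Otherwise, since $\hl\ge\lambda_0$, it is at most $C\sqrt{\log n}\,(\bar\mu/\lambda_*)^{\theta'-\theta}$. This is bounded by a constant $c$, because $\lambda_*\ge n^{-1/(2r+s)}$ and $2r+s>1$.

Adding the approximation error \eqref{eq:approx}, which is zero if $r\ge1/2$, we obtain on $\mathcal E\cap\mathcal G$
\[
\norm{K^{-\theta}(f_m-f^*)}_{2,\nu}\le\rho\lambda_*^{r-\theta}+c\,\lambda_*^{-\theta}\,\Xi_{\theta'} .
\]
By Lemma~\ref{le:Xi}, the right side has the required second moment.

Off this event we use a crude bound. We have $\norm{Af_m}\le2\norm b$. Splitting the spectrum of $A$ at $\lambda_0/3$ and using \eqref{eq:real} gives $\norm{f_m}\le9\norm b/\lambda_0\le n\norm\Y_n$. So the error is at most $\rho+n\norm\Y_n$. By the conditional probability bounds for $\mathcal E$ and $\mathcal G$, and since $\E\eps_i^4\le12M^4$,
\[
\E\big[\norm\Y_n^2\,\mathbf 1_{\mathcal E^c\cup\mathcal G^c}\big]\le C(\rho+M)^2n^{-4}.
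\]
The contribution to $\cR_\theta^2$ is at most $C(\rho+M)^2n^{-2}$, which is negligible. \qed

\subsection{Proof of Theorem~\ref{thm:clip}}

Below the level $1/n$, the empirical norm no longer controls the $L^2$ norm, but it still controls the error after clipping. We show this by a PAC-Bayesian argument with Gaussian measures, in the manner of \citet{See02} and \citet{Cat07}.

\begin{lemma}\label{le:pac}
Assume $|f^*|\le M$, and fix $\mu>0$ and $f\in\cH$. There is a random variable $V$ with $\E e^V\le1$ such that, for all $g\in\cH$,
\[
\norm{[g]-f^*}_{2,\nu}^2\le4\norm{T_ng-y^*}_n^2+8\mu\norm{g-f}^2+\frac{8M^2}n\big(\log\det(I+A/\mu)+2V\big).
\]
\end{lemma}

\begin{proof}
Let $\psi_h=([h]-f^*)^2/(4M^2)$, which takes values in $[0,1]$. Let $\nu_n$ be the empirical measure of the design. Since $e^{-x}\le1-x/2$ on $[0,1]$, for each fixed $h$ we have $\E\exp\big(n(\nu\psi_h/2-\nu_n\psi_h)\big)\le1$.

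Let $(\phi_l)$ be an orthonormal basis of $\cH$. Let $\mathsf P$ be the law of an independent standard Gaussian sequence $(\xi_l)$, and put
\[
h=f+\frac M{\sqrt{n\mu}}\sum_l\xi_l\phi_l .
\]
The series converges almost surely at each point. Define $V=\log\int\exp\big(n(\nu\psi_h/2-\nu_n\psi_h)\big)\,d\mathsf P$. Then $\E e^V\le1$. By the variational formula for relative entropy, every probability measure $\mathsf Q\ll\mathsf P$ satisfies
\begin{equation}\label{eq:DV}
\frac12\int\nu\psi_h\,d\mathsf Q\le\int\nu_n\psi_h\,d\mathsf Q+\frac{\mathrm{KL}(\mathsf Q,\mathsf P)+V}n .
\end{equation}

Identify $\cH$ with $\ell^2$ through the basis. Take for $\mathsf Q$ the Gaussian law with mean $\sqrt{n\mu}\,(g-f)/M$ and covariance $(I+A/\mu)^{-1}$, a finite rank perturbation of the identity. Then
\[
2\,\mathrm{KL}(\mathsf Q,\mathsf P)=n\mu\norm{g-f}^2/M^2+\log\det(I+A/\mu)-\cN_n(\mu).
\]
Under $\mathsf Q$, the variable $h(x)-g(x)$ is centered Gaussian with variance $M^2|k(x,\cdot)|_\mu^2/n$. Since $|[h]-f^*|\le|h-f^*|$, it follows that
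\[
4M^2\int\nu_n\psi_h\,d\mathsf Q\le\norm{T_ng-y^*}_n^2+M^2\cN_n(\mu)/n .
\]
By symmetry, $(h(x)-g(x))([g](x)-f^*(x))\ge0$ with $\mathsf Q$-probability at least $1/2$. In that case $\psi_h(x)\ge\psi_g(x)$, because clipping is monotone. Thus $\int\nu\psi_h\,d\mathsf Q\ge\nu\psi_g/2$. Insert these three relations in \eqref{eq:DV} and multiply by $16M^2$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:clip}.}
For each $j\ge0$, apply Lemma~\ref{le:pac} with $\mu=2^{-j}\lambda_*$ and $f=f^\mu$, and call $V_j$ the resulting variable. Then $\bar V=\sup_j(V_j-j)_+$ satisfies $\E e^{\bar V}\le3$, so $\E\bar V\le2$.

Take $\hl=2^{-j}\lambda_*$ as in Lemma~\ref{le:oracle}(i), and let $\theta=\min(r,1/2)/2$. Since $\log\det(I+A/\mu)=\int_\mu^\infty\cN_n(t)\,dt/t$,
\[
\log\det(I+A/\hl)\le\log\det(I+A/\lambda_*)+j\,\cN_n(\hl),\qquad\E\log\det(I+A/\lambda_*)\le D^2\lambda_*^{-s}/s .
\]
Furthermore,
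\[
M^2(\cN_n(\hl)+1)/n\le\delta(\hl)^2,\qquad\norm{T_nf_{\hm}-y^*}_n\le\norm{A^{1/2}(f_{\hm}-f^{\hl})}+a(\hl).
\]
On $\mathcal E$, Lemmas~\ref{le:pac} and~\ref{le:oracle} therefore give
\[
\norm{[f_{\hm}]-f^*}_{2,\nu}^2\le C(1+j)\,4^{-j\theta}\,\Xi_\theta^2+\frac{CM^2}n\big(\log\det(I+A/\lambda_*)+\bar V\big).
\]
The factor $(1+j)4^{-j\theta}$ is bounded. By Lemma~\ref{le:Xi}, the right side has expectation at most $c(\rho+M)^2\lambda_*^{2r}$. The complement of $\mathcal E$ contributes at most $8M^2n^{-8}$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Here $\cH$ is $\ell^2$, acting by $w\mapsto\ip{w,\cdot}$. Let $(e_i)$ be its canonical basis.

\smallskip
{\em Part (a).} Let $\lambda=n^{-1/(2r+s)}$ and $d=\lfloor\lambda^{-s}\rfloor$. Let $\nu$ be uniform on the points $\sqrt{d\lambda}\,e_i$, $1\le i\le d$. Then $K=\lambda I$ and $\cN(\mu)\le d(\lambda/\mu)^s\le\mu^{-s}$. Let $f^*$ take the values $\pm h$, with $h=\min(\rho,M)\lambda^r/4$, and let $Y\in\{-M,M\}$. All these $2^d$ distributions belong to $\mathcal P$.

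Changing one sign changes the law of the data by a Kullback--Leibler divergence of at most $4nh^2/(dM^2)\le1/2$. Assouad's lemma \citep[Theorem~2.12]{Tsy09} gives $\sup\cR_0(\hat f)\ge ch$. Finally, $\cR_\theta=\lambda^{-\theta}\cR_0$.

\smallskip
{\em Part (b).} Let $\omega=1/(12\tn)$ and $h=\min(\rho,M)\,\omega^r/3$. For a small $\eta\in(0,1/2]$, consider the points
\[
x_0=\sqrt\omega\,e_1,\qquad x_1=\sqrt\omega\,e_2+\eta e_3,\qquad x_\pm=(e_1\mp e_2)/\sqrt2 .
\]
Under $P_\pm$, the variable $X$ equals $x_0$, $x_1$, $x_\pm$ with probabilities $1-2\omega$, $\omega$, $\omega$, and
\[
Y=f^*_\pm(X)=\ip{w_\pm,X},\qquad w_\pm=h\,\omega^{-1/2}(e_1\pm e_2).
\]
The values of $f^*_\pm$ at these three points are $h$, $\pm h$ and $0$, so $|Y|\le M$.

The three points are linearly independent. Hence $K$ is invertible on $L^2(\nu)$, and every $g\in L^2(\nu)$ equals $\ip{w,\cdot}$ for a unique $w$ in $\R^3=\operatorname{span}(e_1,e_2,e_3)$. Regarding $S$ as an operator on $\R^3$, we have $\norm{K^{-\theta}g}_{2,\nu}=\norm{S^{1/2-\theta}w}$. Since $\norm S\le\tr S\le3\omega$,
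\[
\norm{K^{-r}f^*_\pm}_{2,\nu}\le\sqrt6\,h\,\omega^{-r}\le\rho .
\]
Also $\cN(\mu)\le\min(3,1/\mu)\le D^2\mu^{-s}$. Thus $P_\pm\in\mathcal P$.

For $w\in\R^3$ we have $(\sqrt\omega\,w_2+\eta w_3)^2\ge\eta^2w_3^2/2-\omega w_2^2$. Therefore
\begin{equation}\label{eq:Slow}
\frac{\ip{w,Sw}}\omega\ge\frac{w_1^2}2+\frac{(w_1\mp w_2)^2}2-\omega w_2^2+\frac{\eta^2w_3^2}2\ge\frac{w_1^2+w_2^2}{12}+\frac{\eta^2w_3^2}2 .
\end{equation}
With probability $(1-2\omega)^{\tn}\ge5/6$, all $\tn$ design points equal $x_0$. On this event the data are the same under $P_+$ and $P_-$, and so is $\hat f$.

Suppose $\theta>0$. The function $\xi\mapsto\xi^{2\theta-1}$ is operator decreasing, so \eqref{eq:Slow} implies
\[
\norm{S^{\theta-1/2}x_1}^2\le12\,\omega^{2\theta}+2\,\omega^{2\theta-1}\eta^{4\theta}\le16\,\omega^{2\theta}
\]
once $\eta$ is small enough. Hence $|g(x_1)|\le4\omega^\theta\norm{K^{-\theta}g}_{2,\nu}$ for every function $g$. On the event above, the average of $(\hat f(x_1)\mp h)^2$ over the two signs is at least $h^2$. It follows that
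\[
\max_\pm\cR_\theta(\hat f)^2\ge\frac56\cdot\frac{h^2\,\omega^{-2\theta}}{16}.
\]

Suppose finally that $\theta=0$ and $\hat f=\ip{\hat w,\cdot}$. By \eqref{eq:Slow}, $\norm{\hat f-f^*_\pm}_{2,\nu}^2\ge(\sqrt\omega\,\hat w_2\mp h)^2/12$. The same averaging gives $\max_\pm\cR_0(\hat f)^2\ge\frac56\cdot\frac{h^2}{12}$. Both bounds are of the stated form. \qed

\end{document}
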